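\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}{\Large \bf
On the quadratic variation of a family of commuting Hermitian operators, with a short proof of the Lytvynov--Mei theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}
\noindent
Let $a(\Delta)$ be commuting Hermitian operators that depend additively on a relatively compact Borel subset $\Delta$ of a locally compact, second countable Hausdorff space. Lytvynov and Mei proved that, if this family has a correlation measure obeying a local bound, then its joint spectral measure is a point process. We give a short proof. It rests on one estimate: along refining partitions of $\Delta$, the sums $\sum_B a(B)^2$ converge to $a(\Delta)$ on the cyclic vector. This makes the spectral process non-negative, hence a random measure, and it forces that measure to consist of atoms of mass one. No localization to small sets is needed. As a result, the smallness assumption in the local bound can be removed, both from the theorem and from the criterion of existence of a point process in terms of $\star$-positive definiteness.
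}

\section{Introduction}

Let $X$ be a locally compact, second countable Hausdorff space. Write $\Gamma_X$ for the set of its locally finite subsets, called configurations, and $\Gamma_{X,0}$ for the set of its finite subsets. A point process, that is, a probability measure $\mu$ on $\Gamma_X$, has correlation measure $\rho$ if
\begin{equation}\label{cor}
\int_{\Gamma_X}(\mathcal KG)(\gamma)\,\mu(d\gamma)=\int_{\Gamma_{X,0}}G(\eta)\,\rho(d\eta),\qquad
(\mathcal KG)(\gamma):=\sum_{\eta\subset\gamma,\ |\eta|<\infty}G(\eta),
\end{equation}
for all test functions $G$. The questions of when $\rho$ determines $\mu$, and of which measures $\rho$ occur, go back to Lenard \cite{Len1,Len3}.

For a manifold $X$, Kondratiev and Kuna \cite{KK} gave a criterion of existence based on $\star$-positive definiteness, and Berezansky, Kondratiev, Kuna and Lytvynov \cite{BKKL} derived it by spectral methods. Lytvynov and Mei \cite[Theorem~1]{LM} treated a general $X$ and an abstract family of commuting Hermitian operators $a(\Delta)$. They showed that, if the family has a correlation measure satisfying a local bound, then the operators become multiplications by $|\gamma\cap\Delta|$ in the $L^2$-space of a point process. Their theorem has been applied to particle densities of quasi-free states in \cite{LM,AL1,AL2}; see the review \cite{L}.

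The main difficulty is to show that the spectral measure lives on configurations. In \cite{BKKL,LM}, following \cite{KK}, this is done locally. On a small set, one inverts $\mathcal K$ and obtains a signed measure on configurations. One then studies its Fourier transform, identifies it with the spectral measure, and passes from small sets to the whole space. For the inversion to converge, the constants in the local bound must be small on small sets. An assumption of this kind is still present in the recent formulation in \cite{L}.

In Section~\ref{main}, we replace this construction by the relation
\begin{equation}\label{qv0}
\sum_{B}a(B)^2\,\Omega\longrightarrow a(\Delta)\Omega .
\end{equation}
Here $\Omega$ is the cyclic vector, and $B$ runs over the cells of ever finer partitions of $\Delta$. Relation \eqref{qv0} holds simply because the points of a configuration are distinct, and its proof involves only configurations of at most four points. We use it twice. First, a limit of sums of squares is non-negative, so the spectral process is a random measure $M$. Second, \eqref{qv0} then reads $M(\{x\})M(dx)=M(dx)$, which says that $M$ is a configuration.

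We keep the outer frame of \cite{BKKL,LM}: analytic vectors, the spectral theorem, and the standard existence theorem for random measures. The signed measures, their Fourier analysis, the localization and the $\star$-calculus disappear from the proof, and so does the smallness assumption. In Section~\ref{star}, we remove that assumption from the criterion of existence as well, and show by an example that it was a real restriction.

Recognizing point processes by their behavior on diagonals is an old idea, due to Krickeberg \cite{Kr}; see also the diagonal measures of Rota and Wallstrom \cite{RW}. Relation \eqref{qv0} is a form of the familiar rule $(dN)^2=dN$ for counting processes. The closest results are those of Kondratiev, Kuna and Lytvynov \cite{KKL}, who decide from its moments whether a given random measure is a point process, and of Infusino and Kuna \cite{IK}, who solve the moment problem on configurations in $\mathbb R^d$ by combining a diagonal condition with additional positivity conditions on shifted moment sequences. What appears to be new here is that \eqref{qv0} can be proved in norm before any measure has been constructed, so that it also supplies the non-negativity.

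\section{Correlation measure and quadratic variation}\label{main}

We work in the setting of \cite[Section~2]{LM}. Let $\mathcal B_0(X)$ be the ring of relatively compact Borel sets in $X$. A configuration $\gamma$ is identified with the Radon measure $\sum_{x\in\gamma}\varepsilon_x$, where $\varepsilon_x$ is the unit mass at $x$. The $\sigma$-algebra on $\Gamma_X$ is generated by the maps $\gamma\mapsto\gamma(\Delta)$, $\Delta\in\mathcal B_0(X)$, and $\Gamma_{X,0}$ carries its trace. The set of $n$-point subsets of $\Delta$ is denoted by $\Gamma_\Delta^{(n)}$.

Let $\mathcal S$ be the space of finite sequences $G=(G^{(0)},G^{(1)},\dots)$ in which $G^{(0)}\in\mathbb R$ and $G^{(n)}$ is a real linear combination of symmetric tensor products of indicators, $\chi_{\Delta_1}\odot\dots\odot\chi_{\Delta_n}$, with $\Delta_i\in\mathcal B_0(X)$. We put $\Xi:=(1,0,0,\dots)$ and view $G\in\mathcal S$ as a function on $\Gamma_{X,0}$ through $G(\{x_1,\dots,x_n\}):=G^{(n)}(x_1,\dots,x_n)$. The test functions in \eqref{cor} are the elements of $\mathcal S$, and both integrals there are required to converge absolutely.

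Let $D$ be a linear subspace of a real or complex Hilbert space $F$, and let $\Omega\in D$ be a unit vector. Let $a(\Delta):D\to D$, $\Delta\in\mathcal B_0(X)$, be commuting Hermitian operators such that
$$a(\Delta_1\cup\Delta_2)=a(\Delta_1)+a(\Delta_2)\quad\text{if }\Delta_1\cap\Delta_2=\varnothing.$$
Operators $\mathcal Q(G)$ on $D$ are defined by $\mathcal Q(\Xi):=\mathbf 1$ and, for $n\ge1$,
\begin{multline}\label{rec}
\mathcal Q(\chi_{\Delta_1}\odot\dots\odot\chi_{\Delta_n})
:=\frac1{n^2}\sum_{i=1}^n\bigg[a(\Delta_i)\,\mathcal Q\Big(\bigodot_{l\ne i}\chi_{\Delta_l}\Big)\\
-\sum_{j\ne i}\mathcal Q\Big(\chi_{\Delta_i\cap\Delta_j}\odot\bigodot_{l\ne i,j}\chi_{\Delta_l}\Big)\bigg],
\end{multline}
an empty product being $\Xi$. By induction, the right hand side is symmetric in the sets and additive in each of them, so $\mathcal Q$ extends linearly to $\mathcal S$. A measure $\rho$ on $\Gamma_{X,0}$ is the {\it correlation measure of the family} $(a(\Delta))$ if
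\begin{equation}\label{corop}
(\mathcal Q(G)\Omega,\Omega)=\int_{\Gamma_{X,0}}G(\eta)\,\rho(d\eta),\quad G\in\mathcal S.
\end{equation}
Our only assumption on $\rho$ is the following.
\begin{description}
\item[(LB$_0$)] For each $\Delta\in\mathcal B_0(X)$ there is $C_\Delta<\infty$ with $\rho(\Gamma^{(n)}_\Delta)\le C_\Delta^n$ for all $n\ge1$.
\end{description}
Condition (LB) of \cite{LM} consists of (LB$_0$) and the requirement that $C_{\Delta_n}\to0$ whenever $\Delta_n\downarrow\varnothing$. Thus the next theorem contains \cite[Theorem~1]{LM}.

\begin{theorem}\label{thm}
Suppose that the family $(a(\Delta))_{\Delta\in\mathcal B_0(X)}$ has a correlation measure $\rho$ satisfying {\rm (LB$_0$)}. Put $\mathfrak S:=\{\mathcal Q(G)\Omega\mid G\in\mathcal S\}$, and let the real Hilbert space $\mathfrak F$ be the closure of $\mathfrak S$ in $F$.
\begin{itemize}
\item[\rm(i)] The operators $a(\Delta)$ with domain $\mathfrak S$ are essentially self-adjoint in $\mathfrak F$, and the resolutions of the identity of their closures $\tilde a(\Delta)$ commute.
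\item[\rm(ii)] Exactly one probability measure $\mu$ on $\Gamma_X$ has correlation measure $\rho$.
\item[\rm(iii)] The rule $\mathcal Q(G)\Omega\mapsto\mathcal KG$ is well defined and extends to a unitary operator $\mathcal I:\mathfrak F\to L^2(\Gamma_X,\mu)$. The operator $\mathcal I\tilde a(\Delta)\mathcal I^{-1}$ is the multiplication by $\gamma(\Delta)$.
\end{itemize}
\end{theorem}

Besides the spectral theorem and basic measure theory, we use two textbook results. Both are also used in \cite{LM}.

\begin{description}
\item[(A)] {\it Analytic vectors} (\cite{Nel}; see \cite[Chapter~5, Theorems~1.7 and~1.15]{BK}). Let Hermitian operators $A_i$ commute on a common dense invariant domain. Suppose that, for each $i$ and each $v$ in this domain, $\sum_k s^k\|A_i^kv\|/k!<\infty$ for some $s>0$. Then the $A_i$ are essentially self-adjoint, and the resolutions of the identity of their closures commute.

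\item[(B)] {\it Existence of random measures} \cite[Theorem~5.4]{Kal}. Let $N(\Delta)$, $\Delta\in\mathcal B_0(X)$, be a.s.\ finite and non-negative random variables. Suppose that $N(\Delta_1\cup\Delta_2)=N(\Delta_1)+N(\Delta_2)$ a.s.\ for each disjoint pair $\Delta_1,\Delta_2$, and that $N(\Delta_n)\to0$ in probability whenever $\Delta_n\downarrow\varnothing$. Then some random Radon measure $M$ on $X$ has the same finite-dimensional distributions as $N$.
\end{description}
In a real space, (A) is applied to the complexification. The spectral projections commute with conjugation, so they act in the real space.\vspace{2mm}

\noindent{\it Proof of Theorem \ref{thm}.} We begin by rewriting \eqref{corop} in terms of polynomials. By a polynomial we mean a real polynomial $p$ in finitely many variables $t_\Delta$, $\Delta\in\mathcal B_0(X)$. We write $p(a)$ and $p(\gamma)$ for the results of substituting $a(\Delta)$ and $\gamma(\Delta)$ for $t_\Delta$. As usual, $\binom tn:=t(t-1)\dotsm(t-n+1)/n!$.

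\begin{lemma}\label{poly}
For disjoint $B_1,\dots,B_m\in\mathcal B_0(X)$ and integers $n_1,\dots,n_m\ge0$,
\begin{equation}\label{binom}
\bigg(\prod_{i=1}^m\binom{a(B_i)}{n_i}\Omega,\Omega\bigg)
=\rho\Big(\Big\{\eta\subset\textstyle\bigcup_i B_i\ \Big|\ \eta(B_i)=n_i\text{ for all }i\Big\}\Big).
\end{equation}
Moreover, for each $G\in\mathcal S$ there is a polynomial $p$, and for each polynomial $p$ there is $G\in\mathcal S$, such that
\begin{equation}\label{pair}
\mathcal Q(G)=p(a)\quad\text{and}\quad(\mathcal KG)(\gamma)=p(\gamma)\ \text{ for all }\gamma\in\Gamma_X.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Put $\mathbf n:=(n_1,\dots,n_m)$, $n:=n_1+\dots+n_m$, and
$$G_{\mathbf n}:=\frac{n!}{n_1!\dotsm n_m!}\,\chi_{B_1}^{\odot n_1}\odot\dots\odot\chi_{B_m}^{\odot n_m}.$$
This is the indicator of the set in \eqref{binom}, so $(\mathcal KG_{\mathbf n})(\gamma)=\prod_i\binom{\gamma(B_i)}{n_i}$. Since the $B_i$ are disjoint, \eqref{rec} becomes
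$$\mathcal Q(G_{\mathbf n})=\frac1n\sum_{i:\,n_i\ge1}\big(a(B_i)-n_i+1\big)\,\mathcal Q(G_{\mathbf n-\mathbf e_i}),$$
where $\mathbf e_i$ is the $i$-th unit vector. As $(t-k+1)\binom t{k-1}=k\binom tk$, induction on $n$ gives $\mathcal Q(G_{\mathbf n})=\prod_i\binom{a(B_i)}{n_i}$. This proves \eqref{binom}, and also \eqref{pair} for $G=G_{\mathbf n}$ and $p=\prod_i\binom{t_{B_i}}{n_i}$.

For a general $G$ or $p$, cut the finitely many sets involved into disjoint pieces $B_1,\dots,B_m$. Then $G$ is a linear combination of the $G_{\mathbf n}$. Likewise, by additivity, $p$ can be replaced by a linear combination of the products $\prod_i\binom{t_{B_i}}{n_i}$ without changing $p(a)$ or $p(\gamma)$.\quad$\square$\vspace{2mm}

By Lemma~\ref{poly}, $\mathfrak S$ consists of the vectors $p(a)\Omega$. Hence it is invariant under each $a(\Delta)$, and scalar products of its elements are real. The lemma also shows that a point process $\mu$ has correlation measure $\rho$ if and only if
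\begin{equation}\label{mom}
\int_{\Gamma_X}p(\gamma)\,\mu(d\gamma)=(p(a)\Omega,\Omega)\quad\text{for every polynomial }p.
\end{equation}

We come to the key step. Fix a countable base $U_1,U_2,\dots$ of $X$ that consists of relatively compact open sets and is closed under finite intersections. For $\Delta\in\mathcal B_0(X)$, let $\Pi_k(\Delta)$ be the finite partition of $\Delta$ generated by $U_1,\dots,U_k$. These partitions refine one another, and any two points of $\Delta$ lie in different cells once $k$ is large.

\begin{lemma}\label{qv}
For each $\Delta\in\mathcal B_0(X)$,
$$\lim_{k\to\infty}\bigg\|\sum_{B\in\Pi_k(\Delta)}a(B)^2\,\Omega-a(\Delta)\Omega\bigg\|=0.$$
\end{lemma}

\noindent{\it Proof.} The vector in question is $2R_k\Omega$, where $R_k:=\sum_{B\in\Pi_k(\Delta)}\binom{a(B)}2$. From the identity $\binom t2^2=\binom t2+6\binom t3+6\binom t4$ we get
$$R_k^2=\sum_B\bigg[\binom{a(B)}2+6\binom{a(B)}3+6\binom{a(B)}4\bigg]+2\sum_{\{B,B'\}}\binom{a(B)}2\binom{a(B')}2,$$
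the last sum being over unordered pairs of different cells. Apply \eqref{binom} to each term. The configurations that appear consist of two, three or four points in one cell, or of two points in each of two cells. Different terms give disjoint sets of configurations, and all these sets lie in
$$W_k:=\{\eta\subset\Delta\mid |\eta|\le4,\ \eta(B)\ge2\text{ for some }B\in\Pi_k(\Delta)\}.$$
Therefore $\|R_k\Omega\|^2=(R_k^2\Omega,\Omega)\le6\rho(W_k)$. The sets $W_k$ have finite measure and decrease. Their intersection is empty, because the points of a configuration are distinct. Hence $\rho(W_k)\to0$.\quad$\square$\vspace{2mm}

{\it Self-adjointness.} We have $t^k=\sum_{n=1}^k c_{k,n}\binom tn$, where $c_{k,n}\le k^k$ is the number of maps from a $k$-point set onto an $n$-point set. With $C:=\max\{1,C_\Delta\}$, formula \eqref{binom} and (LB$_0$) give
\begin{equation}\label{growth}
(a(\Delta)^k\Omega,\Omega)\le k\cdot k^kC^k\le(2Ck)^k,\quad k\ge1.
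\end{equation}
So, for $v=p(a)\Omega$, the Cauchy--Schwarz inequality and \eqref{growth} with exponent $4k$ yield
$$\|a(\Delta)^kv\|^2=(a(\Delta)^{2k}\Omega,\,p(a)^2\Omega)\le(8Ck)^{2k}\,\|p(a)^2\Omega\|.$$
Since $k^k\le e^kk!$, result (A) applies, and (i) follows.\vspace{2mm}

{\it Construction of $\mu$.} The joint spectral measures at $\Omega$ of finitely many operators $\tilde a(\Delta)$ form a consistent family. By Kolmogorov's theorem, they are the finite-dimensional distributions of a real-valued process $(N(\Delta))_{\Delta\in\mathcal B_0(X)}$. The vector $\Omega$ lies in the domain of every product of these operators, so the spectral theorem gives
\begin{equation}\label{spec}
\mathbb E\,p(N)=(p(a)\Omega,\Omega),\qquad\mathbb E\,p(N)^2=\|p(a)\Omega\|^2
\end{equation}
for every polynomial $p$. In particular, Lemma~\ref{qv} means that
\begin{equation}\label{qvN}
\sum_{B\in\Pi_k(\Delta)}N(B)^2\to N(\Delta)\quad\text{in mean square.}
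\end{equation}
Hence $N(\Delta)\ge0$ a.s. The second equality in \eqref{spec}, with $p=t_{\Delta_1\cup\Delta_2}-t_{\Delta_1}-t_{\Delta_2}$, shows that $N$ is a.s.\ additive on each disjoint pair. If $\Delta_n\downarrow\varnothing$, then $\mathbb E\,N(\Delta_n)=\rho(\Gamma_{\Delta_n}^{(1)})\to0$. Thus (B) provides a random Radon measure $M$ for which \eqref{spec} and \eqref{qvN} remain true.

For $x\in\Delta$, let $B_k(x)$ be the cell of $\Pi_k(\Delta)$ that contains $x$. Then $B_k(x)\downarrow\{x\}$. By dominated convergence, for every realization of $M$,
$$\sum_{B\in\Pi_k(\Delta)}M(B)^2=\int_\Delta M(B_k(x))\,M(dx)\to\int_\Delta M(\{x\})\,M(dx).$$
Comparing this with \eqref{qvN}, we see that, with probability one, the measures $M(\{x\})M(dx)$ and $M(dx)$ agree on all the sets $U_j$. These sets have finite measure, cover $X$, are closed under intersection and generate the Borel $\sigma$-algebra, so the two measures coincide. Thus $M$ is carried by the set $\gamma:=\{x\mid M(\{x\})=1\}$. This set is locally finite because $M$ is Radon, and $M=\sum_{x\in\gamma}\varepsilon_x$. So the distribution $\mu$ of $M$ is a probability measure on $\Gamma_X$. By \eqref{spec}, it satisfies \eqref{mom}, and its correlation measure is $\rho$.\vspace{2mm}

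{\it Uniqueness.} Let $\mu$ be any point process satisfying \eqref{mom}, and let $Z:=\sum_{j=1}^m s_j\gamma(\Delta_j)$ with $s_j\in\mathbb R$. The moments of $Z$ are prescribed by \eqref{mom}. Since $|Z|\le\mathrm{const}\cdot\gamma(\Delta_1\cup\dots\cup\Delta_m)$, estimate \eqref{growth} shows that $e^{s|Z|}$ is integrable for small $s>0$. The characteristic function of $Z$ is therefore analytic in a strip, and is determined by the moments. This fixes the characteristic functions of all finite-dimensional distributions of $\mu$, and proves (ii).\vspace{2mm}

{\it The unitary operator.} The law of $(\gamma(\Delta_1),\dots,\gamma(\Delta_m))$ under $\mu$ is the joint spectral measure of $\tilde a(\Delta_1),\dots,\tilde a(\Delta_m)$ at $\Omega$. Hence
$$f\big(\gamma(\Delta_1),\dots,\gamma(\Delta_m)\big)\mapsto f\big(\tilde a(\Delta_1),\dots,\tilde a(\Delta_m)\big)\Omega$$
is a linear isometry on the square-integrable cylinder functions. These are dense, so it extends to an isometry $J:L^2(\Gamma_X,\mu)\to\mathfrak F$. It sends $p(\gamma)$ to $p(a)\Omega$, that is, $\mathcal KG$ to $\mathcal Q(G)\Omega$. Its range is closed and contains $\mathfrak S$, so $J$ is unitary. Put $\mathcal I:=J^{-1}$. On the core $\mathcal I\mathfrak S$, the self-adjoint operator $\mathcal I\tilde a(\Delta)\mathcal I^{-1}$ acts as multiplication by $\gamma(\Delta)$. The maximal multiplication operator is thus a self-adjoint extension of it, and the two are equal. This proves (iii).\quad$\square$

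\begin{remark}{\rm
Equality \eqref{cor} extends to all measurable $G\ge0$. Indeed, for each $n$, its two sides define symmetric, locally finite measures on $X^n$ that agree on products of sets from $\mathcal B_0(X)$.}
\end{remark}

\section{Existence of a point process}\label{star}

The convolution of Kondratiev and Kuna \cite{KK} is given by
$$(G_1\star G_2)(\eta):=\sum_{\xi_1\cup\xi_2=\eta}G_1(\xi_1)G_2(\xi_2),\quad\eta\in\Gamma_{X,0}.$$
Grouping pairs of subsets of $\gamma$ by their union shows that $\mathcal K(G_1\star G_2)=\mathcal KG_1\cdot\mathcal KG_2$. The following result is \cite[Corollary~1]{LM} without the smallness assumption.

\begin{corollary}\label{crit}
Let $\rho$ be a measure on $\Gamma_{X,0}$ that satisfies {\rm (LB$_0$)}, $\rho(\{\varnothing\})=1$, and
$$\int_{\Gamma_{X,0}}(G\star G)(\eta)\,\rho(d\eta)\ge0,\quad G\in\mathcal S.$$
Then $\rho$ is the correlation measure of exactly one point process.
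\end{corollary}

\noindent{\it Proof.} Given a polynomial $p$, choose $G\in\mathcal S$ with $(\mathcal KG)(\gamma)=p(\gamma)$, as in Lemma~\ref{poly}. The values $G(\eta)$ are determined by this equality, by induction on $|\eta|$. So $L(p):=\int G\,d\rho$ is a well-defined linear functional, with $L(1)=1$ and $L(p^2)=\int G\star G\,d\rho\ge0$.

By the Cauchy--Schwarz inequality, the polynomials with $L(p^2)=0$ form an ideal. Let $D$ be the quotient by this ideal, with scalar product $L(pq)$. Let $F$ be its completion, $\Omega$ the class of $1$, and $a(\Delta)$ the multiplication by $t_\Delta$. These operators are Hermitian and commute. They are additive, since for disjoint sets the polynomial $t_{\Delta_1\cup\Delta_2}-t_{\Delta_1}-t_{\Delta_2}$ vanishes on $\Gamma_X$ and so lies in the ideal. Finally, \eqref{pair} gives $(\mathcal Q(G)\Omega,\Omega)=L(p)=\int G\,d\rho$, and Theorem~\ref{thm} applies.\quad$\square$

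\begin{remark}{\rm
Condition (LB$_0$) is strictly weaker than (LB), even for correlation measures of point processes. Let $X=\mathbb R$. For $j\ge1$, fix a $j$-point subset of $(0,1/j)$, and let $\mu$ give it probability $2^{-j}$. Then $\rho(\Gamma_X^{(n)})=\sum_{j\ge n}2^{-j}\binom jn=2$ for $n\ge1$, so (LB$_0$) holds with $C_\Delta=2$. The sets $\Delta_m:=(0,1/m)$ decrease to $\varnothing$, but $\rho(\Gamma_{\Delta_m}^{(n)})=2$ for $n\ge m$. Hence $C_{\Delta_m}>1$ for every $m$, and (LB) fails.}
\end{remark}

\end{document}
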